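\documentclass[twoside]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bs}{\boldsymbol}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Higher Poisson brackets on the resolvent by a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson ideals, resolvent, $P_\infty$-algebras, cotangent complex, $L_\infty$-algebroids}
\subjclass[2010]{primary 17B63, secondary 13D02, 17B66}

\begin{abstract}
Let $I$ be a Poisson ideal in a polynomial algebra $S$ over a field of characteristic zero, and let $R$ be a resolvent of $A=S/I$. Herbig, Herden and Seaton proved that the bracket of $A$ lifts to a $P_\infty$-algebra structure on $R$, and deduced that the cotangent complex of $A$ is an $L_\infty$-algebroid. We give an elementary proof of both results. All brackets are defined on the variables of $R$ by one recursive formula, and all Jacobi identities are verified by one induction. The only homological input is that $R$ resolves $A$.
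\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a field $\bs k$ of characteristic zero and a Poisson bracket $\{\:,\:\}$ on $S=\bs k[x_1,\dots,x_n]$, and put $\Lambda_{ij}:=\{x_i,x_j\}$. Let $I=(f_1,\dots,f_k)$ be a \emph{Poisson ideal}, so that $\{S,I\}\subseteq I$ and $A=S/I$ inherits a Poisson bracket. We call $f\in S$ a \emph{Casimir} if $\{S,f\}=0$. The K\"ahler differentials $\Omega_{A|\bs k}$ carry the \emph{Koszul bracket}, determined by $[\dR a,\dR b]=\dR\{a,b\}$ and the anchor $\dR a\mapsto\{a,\:\}$ (see \cite{Huebschmann}). Herbig, Herden and Seaton \cite{HHS} lifted this structure to the cotangent complex by constructing higher Poisson brackets on a resolvent of $A$. The purpose of this note is to simplify their construction. We begin with the notions needed to state the result.

A \emph{resolvent} of $S\to A$ on $f_1,\dots,f_k$ is a graded commutative dg algebra $(R,\partial)$, with $\partial$ of degree $+1$, of the following kind (cf.\ \cite{Tate}). It arises from $S=R^0$ by freely adjoining finitely many variables in each negative degree; those of degree $-1$ are $y_1,\dots,y_k$, with $\partial y_\mu=f_\mu$; and the projection $\epsilon:R\to A$ is a quasi-isomorphism. We count the $x_i$ among the \emph{variables} of $R$ and write $|a|$ for the degree of $a$. For a complete intersection the resolvent is taken, as in \cite{HHS}, to be the Koszul complex $S[y_1,\dots,y_k]$. When we speak of \emph{internal degrees}, we assume that the variables carry a second degree $\deg$ which is preserved by $\partial$.

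An \emph{$L_\infty$-algebra} is a graded vector space with graded antisymmetric $m$-linear brackets $\{\:,\dots,\:\}_m$ of degree $2-m$, $m\ge1$, satisfying the Jacobi identities
\begin{align}\label{eq:Jacobi}
\sum_{q=1}^m\sum_{\sigma}(-1)^{q(m-q)}\chi(\sigma)\,
\{\{a_{\sigma(1)},\dots,a_{\sigma(q)}\}_q,a_{\sigma(q+1)},\dots,a_{\sigma(m)}\}_{m-q+1}=0.
\end{align}
Here $\sigma$ runs over the $(q,m-q)$-unshuffles, and $\chi(\sigma)$ is the product of the sign and the Koszul sign of $\sigma$.

\begin{definition}[cf.\ \cite{CF}]
A \emph{$P_\infty$-algebra} is a graded commutative algebra with an $L_\infty$-structure such that every map $\{a_1,\dots,a_{m-1},\:\}_m$ is a graded derivation.\footnote{In the first argument this reads $\{ab,\dots\}_m=(-1)^{m|a|}a\{b,\dots\}_m+(-1)^{(m+|a|)|b|}b\{a,\dots\}_m$. The signs depending on $m$ are not displayed in \cite[Definition 1.3]{HHS}, but they are needed already for $\{\:\}_1=\partial$.}
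\end{definition}

\begin{definition}\label{def:algebroid}
Let $L=\bigoplus_{j\le0}L^j$ be an $L_\infty$-algebra whose components are finitely generated projective $A$-modules, and let $\rho:L\to\Der(A)$ be an $A$-linear map that vanishes in negative degrees. Then $L$ is an \emph{$L_\infty$-algebroid over $\Spec(A)$} with \emph{anchor} $\rho$ if its brackets $[\:,\dots,\:]_m$ are $A$-multilinear for $m\ne2$ and, for $X,Y\in L$ and $a\in A$,
\begin{align}\label{eq:anchor}
[X,aY]_2=a[X,Y]_2+\rho(X)(a)\,Y,\qquad \rho([X]_1)=0,\qquad \rho([X,Y]_2)=[\rho(X),\rho(Y)].
\end{align}
\end{definition}

This is \cite[Definition 1.2]{HHS} for nonpositively graded $L$; the higher anchors allowed there then vanish for degree reasons.

\begin{theorem}[{\cite[Theorem 1.4]{HHS}}]\label{thm:main}
Every resolvent $(R,\partial)$ of $S\to A$ has a $P_\infty$-algebra structure such that $\{\:\}_1=\partial$, the bracket $\{\:,\:\}_2$ extends that of $S$, and $\epsilon$ is compatible with the brackets:
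\begin{align}\label{eq:compatible}
\epsilon\{a,b\}_2=\{\epsilon a,\epsilon b\},\qquad \epsilon\{a_1,\dots,a_m\}_m=0\quad\mbox{for }m\ne2.
\end{align}
If the bracket of $S$ has internal degree $p$, then the $m$-ary bracket has internal degree $(m-1)p$. If $f_1,\dots,f_k$ is a complete intersection of Casimirs, then the structure is trivial: apart from $\partial$, the only nonzero brackets of variables are the $\{x_i,x_j\}_2=\Lambda_{ij}$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.5]{HHS}}]\label{cor:main}
The cotangent complex $\mathbb L_{A|\bs k}=A\otimes_R\Omega_{R|\bs k}$ is an $L_\infty$-algebroid over $\Spec(A)$, with $[\:]_1$ its differential, and the map $\mathbb L_{A|\bs k}\to\Omega_{A|\bs k}$ preserves brackets and anchors. If the bracket of $S$ has internal degree $p$, then the anchor has internal degree $p$ and the $m$-ary bracket has internal degree $(m-1)p$. For a complete intersection of Casimirs the only nonzero brackets of basis elements, apart from the differential, are the $[\dR x_i,\dR x_j]_2=\dR\Lambda_{ij}$.
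\end{corollary}

We know of two earlier arguments. The proof in \cite[Section 6]{HHS} forms the Schouten algebras of the truncations of $R$ and completes their union. It solves the Maurer--Cartan equation there by means of filtration estimates, and extracts the brackets with Voronov's theorem on higher derived brackets \cite{Voronov}. A shorter argument for existence had been sketched by Fresse \cite[\S2]{Fresse}, for resolutions with finitely many variables. It is an obstruction argument in the Schouten dg Lie algebra, by induction on the arity $m$, and it rests on the fact that $\Hom_R(\Omega^m_R,R)\to\Hom_R(\Omega^m_R,A)$ is a quasi-isomorphism. Written out, it contains a second induction, over a basis of $\Omega^m_R$, to establish this fact, and separate arguments for $m=2$ and $m=3$, where degrees alone do not remove the obstruction. A similar double induction was used by Barnich, Fulp, Lada and Stasheff \cite[\S2.1]{BFLS} to put an $L_\infty$-structure, without a Leibniz rule, on any resolution of a Lie algebra.

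Our proof needs no complex of multivectors, and hence neither a completion nor a computation of its cohomology. Give a tuple $(a_1,\dots,a_m)$ the \emph{weight} $\sum_i(1-|a_i|)$. In \eqref{eq:Jacobi} the term $q=m$ is $\partial\{a_1,\dots,a_m\}_m$, and in all other terms each bracket is evaluated on a tuple of smaller weight. On tuples of variables we therefore take \eqref{eq:Jacobi} as the \emph{definition} of the bracket, using a linear right inverse of $\partial$ on boundaries. One induction on the weight, for all arities at once, shows that this works.

The weight corresponds to the filtration degree of \cite{HHS}, and solving such equations degree by degree is the basic idea of homological perturbation theory (cf.\ \cite{Stasheff}). The simplification comes from grading the arguments of the brackets instead of filtering multivectors, after which nothing has to be estimated. The description of $L_\infty$-structures on a symmetric algebra is standard \cite{LadaMarkl}. Lemma \ref{lem:identities} consists of special cases of two known facts: the square of an odd coderivation is a coderivation, and multiderivations are closed under the natural Lie bracket (see, e.g., \cite[\S2.2]{Melani}). We derive both cases from one sign rule, so that none of the results mentioned above is used.

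In Section \ref{sec:words} we fix notation and prove two formal lemmas. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:examples}, which is only an illustration, spells out the first steps of the recursion.

\section{Words and multiderivations}\label{sec:words}

For $a\in R$ let $\bar a$ be the same element viewed in $R[1]$, so that $|\bar a|=|a|-1$. Let $C$ be the graded symmetric algebra of the $\bs k$-vector space $R[1]$. It is spanned by the \emph{words} $c=\bar a_1\cdots\bar a_m$ in homogeneous letters. The \emph{weight} of $c$ is $-|c|$; note that every letter has weight at least $1$. We write
\[
\sum c'\otimes c'':=\prod_{i=1}^m(\bar a_i\otimes1+1\otimes\bar a_i)
\]
for the sum, with Koszul signs, over all splittings of $c$ into two subwords. Splitting either factor again gives the same sum $\sum c'\otimes c''\otimes c'''$.

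All linear maps $\varphi:C\to R$ below are homogeneous and vanish on the empty word. We put $\varphi_c(b):=\varphi(c\,\bar b)$ and call $\varphi$ a \emph{multiderivation} if $\varphi_c$ is a graded derivation of $R$ for every word $c$, that is, if
\begin{align}\label{eq:Leibniz}
\varphi(c\,\ol{ab})=\varphi(c\,\bar a)\,b+(-1)^{|a||b|}\varphi(c\,\bar b)\,a.
\end{align}
Order the variables of $R$. A \emph{basic word} is a nonzero word $\bar v_1\cdots\bar v_m$ with variables $v_1\le\dots\le v_m$ and $m\ge1$.

\begin{lemma}\label{lem:basic}
The values of a multiderivation on the basic words can be prescribed freely, subject to its degree. Its values in weights $\le w$ are determined by those on the basic words of weight $\le w$.
\end{lemma}

\begin{proof}
Let $B\subseteq C$ be the subalgebra generated by the $\bar v$, and let $D:R\to B\otimes R$ be the derivation of degree $-1$ with $Dv=\bar v\otimes1$. The prescribed values define a linear map $B\to R$, which we extend to a right $R$-linear map $\psi:B\otimes R\to R$. Then $\varphi(\bar a_1\cdots\bar a_m):=\psi(Da_1\cdots Da_m)$ satisfies \eqref{eq:Leibniz}, because $D(ab)=(Da)b+(-1)^{|a||b|}(Db)a$. For the second claim, use \eqref{eq:Leibniz} to break each letter into variables. This never raises the weight, as $R$ lies in degrees $\le0$.
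\end{proof}

A sequence of graded antisymmetric brackets of degrees $2-m$ is the same as a linear map $\ell:C\to R$ of degree $2$, via
\begin{align}\label{eq:decalage}
\ell(\bar a_1\cdots\bar a_m)=(-1)^{\sum_i(m-i)|a_i|}\{a_1,\dots,a_m\}_m.
\end{align}
Define $Q:C\to C$, which lowers the weight by one, and the \emph{Jacobiator} $J:C\to R$, which has degree $3$, by
\[
Qc:=\sum\ol{\ell(c')}\,c''=\sum(-1)^{|c'|}c'\,\ol{\ell(c'')},\qquad J:=\ell\circ Q.
\]
Up to the sign in \eqref{eq:decalage}, $J(\bar a_1\cdots\bar a_m)$ is the left side of \eqref{eq:Jacobi}. So a $P_\infty$-structure on $R$ is a multiderivation $\ell$ of degree $2$ with $J=0$. The next lemma does not involve the product of $R$ and holds for any graded vector space in its place. In it, $[\:,\:]$ is the graded commutator.

\begin{lemma}\label{lem:identities}
For every linear map $\ell:C\to R$ of degree $2$ and every word $c$ we have
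\begin{align}
J_c&=\ell_{Qc}+\tfrac12\sum(-1)^{|c'|}[\ell_{c'},\ell_{c''}],\label{eq:commutator}\\
J(Qc)&=\sum\ell_{c'}\big(J(c'')\big).\label{eq:Bianchi}
\end{align}
In particular, if $\ell$ is a multiderivation, then so is $J$.
\end{lemma}

\begin{proof}
Exchanging the two parts of a splitting costs the sign $(-1)^{|c'||c''|}$. Hence every linear map $T$ of odd degree from $C$ to a graded associative algebra satisfies
\begin{align}\label{eq:swap}
\sum(-1)^{|c'|}T(c')T(c'')=\tfrac12\sum(-1)^{|c'|}[T(c'),T(c'')].
\end{align}
Sorting the splittings of $c\,\bar b$ by the part that contains the last letter gives
\begin{align}\label{eq:last}
Q(c\,\bar b)=(Qc)\,\bar b+\sum(-1)^{|c'|}c'\,\ol{\ell_{c''}(b)}.
\end{align}
Applying $\ell$ to \eqref{eq:last} and using \eqref{eq:swap} for $T(c)=\ell_c$ proves \eqref{eq:commutator}. The last claim follows, since a commutator of derivations is a derivation. Next, applying \eqref{eq:last} to each term of $Qc$ gives
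\[
Q^2c=\sum(-1)^{|c''|}c'\,\ol{\ell(c'')}\;\ol{\ell(c''')}+\sum c'\,\ol{J(c'')}.
\]
The first sum vanishes by \eqref{eq:swap} for $T(c)=\ol{\ell(c)}$, because $C$ is graded commutative. Applying $\ell$ proves \eqref{eq:Bianchi}.
\end{proof}

\section{The brackets on the resolvent and on the cotangent complex}\label{sec:proof}

Choose a $\bs k$-linear map $h:R\to R$ of degree $-1$ such that $\partial hb=b$ for every boundary $b$. If there is an internal degree, let $h$ preserve it. We define a multiderivation $\ell$ of degree $2$ by the initial values
\begin{align}\label{eq:initial}
\ell(\bar v):=\partial v,\qquad \ell(\bar x_i\bar x_j):=\Lambda_{ij}
\end{align}
and, on every other basic word $c$, by
\begin{align}\label{eq:recursion}
\ell(c):=-hN(c),\qquad\mbox{where }N(c):=\sum_{c',\,c''\ \mathrm{nonempty}}(-1)^{|c'|}\,\ell\big(c'\,\ol{\ell(c'')}\big).
\end{align}
Both $c''$ and $c'\,\ol{\ell(c'')}$ have smaller weight than $c$. By Lemma \ref{lem:basic}, this recursion on the weight has a unique solution.

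\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:initial} and the Leibniz rule, $\{\:\}_1=\partial$ and $\{\:,\:\}_2$ extends the bracket of $S$. This gives \eqref{eq:compatible} in weight $2$, where the words are $\bar a$ with $a\in R^{-1}$ and $\bar a\bar b$ with $a,b\in S$. In all other weights both sides of \eqref{eq:compatible} vanish for degree reasons. Consequently $\epsilon$ sends the left side of \eqref{eq:Jacobi} to zero if $m\neq3$, and to a Jacobiator of the Lie algebra $A$ if $m=3$. Thus
\begin{align}\label{eq:epsJ}
\epsilon\circ J=0.
\end{align}

We prove $J=0$ by induction on the weight. Suppose that $J$ vanishes in weights $<w$. Since $J$ is a multiderivation by Lemma \ref{lem:identities}, it suffices by Lemma \ref{lem:basic} to consider a basic word $c$ of weight $w$. We have $J(\bar v)=\partial^2v=0$ and $J(\bar x_i\bar x_j)\in R^1=0$. For all other $c$,
\begin{align}\label{eq:JN}
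J(c)=\partial\ell(c)+N(c)=N(c)-\partial hN(c).
\end{align}
By the inductive hypothesis, \eqref{eq:Bianchi} reduces to $0=\partial J(c)$. A cycle killed by the quasi-isomorphism $\epsilon$ is a boundary, so $J(c)$ is a boundary by \eqref{eq:epsJ}. By \eqref{eq:JN} so is $N(c)$. Hence $\partial hN(c)=N(c)$ and $J(c)=0$. This proves that $\ell$ is a $P_\infty$-structure.

If the bracket of $S$ has internal degree $p$, put $\deg\bar a:=\deg a+p$. The relation $\deg\ell(c)=\deg c-p$ holds in \eqref{eq:initial} and is propagated by \eqref{eq:Leibniz} and \eqref{eq:recursion}. It says that the $m$-ary bracket has internal degree $(m-1)p$.

Finally, let $R$ be the Koszul complex of a complete intersection of Casimirs. Consider the multiderivation that has the values \eqref{eq:initial} and vanishes on all other basic words. For it, a term of $N(c)$ can be nonzero only if $c'$ is some $\bar x_i$ and $c''$ is some $\bar y_\mu$ or $\bar x_j\bar x_l$. So $N(c)$ is, up to sign, either zero, or $\{x_i,f_\mu\}$, or a Jacobiator of $S$, and it vanishes in each case. This multiderivation therefore solves \eqref{eq:recursion} and equals $\ell$.
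\end{proof}

The induction uses \eqref{eq:recursion} only to ensure that $\partial\ell(c)=-N(c)$ whenever $N(c)$ is a boundary. Any other solution of this equation would serve as well. Moreover, the existence proof uses the Jacobi identity only in $A$. It therefore applies to any Poisson bracket on $A$, with $\Lambda_{ij}\in S$ any antisymmetric lifts of the brackets of the coordinates.

\begin{proof}[Proof of Corollary \ref{cor:main}]
The $A$-module $L:=\mathbb L_{A|\bs k}$ is free on the $\dR v$, with finite rank in each degree. Its differential is $A$-linear and sends $\dR a$ to $\dR\partial a$. The map $\dR:R\to L$ is an \emph{$\epsilon$-derivation}, meaning that $\dR(ab)=\epsilon(a)\dR b+\epsilon(b)\dR a$. An $\epsilon$-derivation is determined by its values on the variables. For variables $a,a_1,\dots,a_m$ put
\begin{align}\label{eq:Koszul}
\rho(\dR a):=\{\epsilon a,\:\},\qquad[\dR a_1,\dots,\dR a_m]_m:=\dR\{a_1,\dots,a_m\}_m.
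\end{align}
Extend $\rho$ and the brackets with $m\ne2$ by $A$-linearity. Extend the binary bracket from basis elements $X,Y$ by
\begin{align}\label{eq:binary}
[aX,bY]_2:=ab[X,Y]_2+a\rho(X)(b)\,Y-b\rho(Y)(a)\,X,\qquad a,b\in A.
\end{align}

Then \eqref{eq:Koszul} holds for all elements of $R$. Indeed, both sides of the first formula are $\epsilon$-derivations in $a$. For $a_m=bb'$, both sides of the second formula differ from the $\epsilon$-derivation rule by
\[
\epsilon\{a_1,\dots,a_{m-1},b\}_m\,\dR b'+\epsilon\{a_1,\dots,a_{m-1},b'\}_m\,\dR b,
\]
the left side by \eqref{eq:compatible} and \eqref{eq:binary}, and the right side by the Leibniz rule. Their difference is thus an $\epsilon$-derivation in $a_m$, and by antisymmetry in each $a_i$, so it vanishes.

The first identity of \eqref{eq:anchor} follows from \eqref{eq:binary}, and the second from $\epsilon\partial=0$. The difference of the two sides of the third is $A$-bilinear, and it vanishes on basis elements by the Jacobi identity of $A$.

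Let $\lambda$ encode the brackets of $L$ as in \eqref{eq:decalage}, let $J^L$ be its Jacobiator, and let $a\in A$ act on $L$ by multiplication. The commutator $[\lambda_c,a]$ is multiplication by $\rho(X)(a)$ if $c=\bar X$, and is zero for words of any other length. Hence \eqref{eq:commutator} gives
\[
[J^L_c,a]=\begin{cases}\rho([X,Y]_2)(a)-[\rho(X),\rho(Y)](a)&\mbox{if }c=\bar X\bar Y\mbox{ with }X,Y\in L^0,\\ \rho(\lambda(c))(a)&\mbox{otherwise.}\end{cases}
\]
In the second case $\lambda(c)$ is a boundary or has negative degree, so both expressions vanish by \eqref{eq:anchor}. Thus $J^L$ is $A$-linear in its last argument, and by symmetry in all of them. On basis elements it equals $\dR J(\bar v_1\cdots\bar v_m)=0$ by \eqref{eq:Koszul}. So $L$ is an $L_\infty$-algebroid.

The map $L\to\Omega_{A|\bs k}$, $a\,\dR b\mapsto a\,\dR(\epsilon b)$, kills boundaries and elements of negative degree. In degree zero it carries \eqref{eq:Koszul} and \eqref{eq:binary} to the formulas defining the Koszul bracket and its anchor. The statements on internal degrees and on Casimirs follow from \eqref{eq:Koszul} and Theorem \ref{thm:main}.
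\end{proof}

\section{Sample calculations}\label{sec:examples}

\subsection{Low weights}
By the Jacobi identity of $S$ and induction, \eqref{eq:recursion} gives zero on all words in three or more of the $\bar x_i$. The remaining brackets of weights $3$ and $4$ are as follows, where $z$ is a variable of degree $-2$:
\begin{align*}
\{x_i,y_\mu\}_2&=h\{x_i,f_\mu\},\\
\{x_i,z\}_2&=h\{x_i,\partial z\}_2,\\
\{y_\mu,y_\nu\}_2&=h\big(\{f_\mu,y_\nu\}_2+\{f_\nu,y_\mu\}_2\big),\\
\{x_i,x_j,y_\mu\}_3&=h\big(\{x_i,\{x_j,y_\mu\}_2\}_2-\{x_j,\{x_i,y_\mu\}_2\}_2-\{\Lambda_{ij},y_\mu\}_2\big).
\end{align*}
Writing the first bracket as $\sum_\nu Z_{i\mu}^\nu y_\nu$, we have $\{x_i,f_\mu\}=\sum_\nu Z_{i\mu}^\nu f_\nu$. By the remark after the proof of Theorem \ref{thm:main}, any coefficients with this property may be prescribed. The arguments of $h$ in the last two lines are linear in the $y$'s, and their coefficients are the tensors $\mathcal A_{\mu\nu}^\lambda$ and $\delta_{\operatorname{Poiss}}Z-[Z,Z]$ of \cite{HHS}.

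\subsection{A monomial complete intersection}
Take $n=4$, $f_1=x_1x_2$, $f_2=x_3x_4$, and $\{x_i,x_{i+1}\}=x_ix_{i+1}$, with $\{x_i,x_j\}=0$ for $|i-j|>1$. The first formula above gives the table
\[
\begin{array}{c||c|c|c|c}
i&1&2&3&4\\\hline\hline
\{x_i,y_1\}_2&x_1y_1&-x_2y_1&-x_3y_1&0\\\hline
\{x_i,y_2\}_2&0&x_2y_2&x_3y_2&-x_4y_2
\end{array}
\]
In weight $4$ the only nonzero bracket of variables is $\{y_1,y_2\}_2=h(f_1y_2-f_2y_1)=y_1y_2$. Brackets of weight $\ge5$ vanish because $R$ is zero in degrees below $-2$. We recover the dg Poisson algebra computed in \cite[Subsection 7.2]{HHS}.

\end{document}
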